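# Fisher and Wilks expansions for convex losses without stochastic linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharp finite sample expansions of the penalized MLE are known for stochastically linear smooth (SLS) models, in which the random part of the objective is linear in the parameter. We remove this assumption for i.i.d. data. The loss may be any convex function with light-tailed subgradients. It need not be differentiable or have a regression structure, and only its expectation must be smooth.

We prove three results, each with exponential probability:

1. Under any convex penalty or constraint, the problem is equivalent to its SLS linearization up to an explicit remainder.
2. The Fisher and Wilks expansions hold when the effective dimension satisfies $\mathsf p\ll n$.
3. Every linear functional has a Fisher expansion with remainder of order $\mathsf p/\sqrt n+((\mathsf p+\log n)/n)^{1/4}$.

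Thus general convex losses have the same two critical dimensions as SLS models, $\mathsf p\ll n$ and $\mathsf p^2\ll n$. Neither can be improved. The main tool is a one-sided change of variables formula for the minimizer of a randomly tilted convex function.

*AMS Subject Classification:* Primary 62F12, 62E17. Secondary 90C15.

## 1 Introduction

Let $Y_1,\dots,Y_n$ be i.i.d. observations and let $\rho(\upsilon,Y)$ be a loss that is convex in $\upsilon\in\mathbb R^p$. We study the penalized quasi maximum likelihood estimator (pMLE) $\tilde\upsilon$, which minimizes
$$L(\upsilon)=\sum_{i=1}^n\rho(\upsilon,Y_i)+\tfrac12\|G\upsilon\|^2+\operatorname{pen}(\upsilon).$$
Here $G$ is symmetric, and $\operatorname{pen}$ is a closed proper convex function, so it may encode constraints. Either penalty may vanish. The target $\upsilon^*$ minimizes $\mathbb EL$. Put
$$\zeta(\upsilon)=\sum_{i=1}^n\{\rho(\upsilon,Y_i)-\mathbb E\rho(\upsilon,Y)\},\qquad \mathbb F=n\nabla^2\mathbb E\rho(\upsilon^*,Y)+G^2,\qquad \xi=-\mathbb F^{-1/2}\nabla\zeta(\upsilon^*).$$
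For $\operatorname{pen}=0$, the Fisher and Wilks expansions are the approximations
$$\mathbb F^{1/2}(\tilde\upsilon-\upsilon^*)\approx\xi,\qquad 2L(\upsilon^*)-2L(\tilde\upsilon)\approx\|\xi\|^2. \tag{1.1}$$
We ask how accurate they are when the dimension is large.

### 1.1 Earlier results

**Fixed dimension.** For fixed $p$, convexity of $\rho$, smoothness of $\mathbb E\rho$ and a second moment suffice for (1.1). See Haberman (1989), Niemiro (1992), Hjort and Pollard (1993) and, with constraints, Brunel (2025). A kink in the loss raises the remainder from $n^{-1/2}$ to $n^{-1/4}$ (Kiefer, 1967).

**Smooth losses.** The study of growing dimension goes back to Huber (1973) and Portnoy (1985, 1988). Finite sample bounds appear in Spokoiny (2012) and Ostrovskii and Bach (2021). Lin et al. (2024) describe the barrier at $p^2\asymp n$ for smooth estimating equations.

Our starting point is Spokoiny (2024), who assumes that $\zeta$ is *linear*. With effective dimension $\mathsf p$, he obtains the Fisher remainder $\mathsf p/\sqrt n$ and the Wilks remainder $\mathsf p^{3/2}/\sqrt n$. These give the critical dimensions $\mathsf p\ll n$ for the whole parameter and $\mathsf p^2\ll n$ for a low-dimensional target. Linearity makes empirical process bounds unnecessary, but it excludes quantile regression, hinge losses and most stochastic programs.

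**Nonsmooth losses.** The usual approach bounds the increments of $\nabla\zeta$ uniformly over a ball. For scores with jumps it requires $p^3\ll n$, up to logarithms, to linearize one coordinate (Welsh, 1989; He and Shao, 2000; Pan and Zhou, 2021). He et al. (2023) reach $p^{8/3}\ll n$ in quantile regression by smoothing the loss.

### 1.2 Contribution

Up to an additive $\log n$ in $\mathsf p$, our bounds are expressed through
$$\diamondsuit=\frac{\mathsf p}{\sqrt n}+\Bigl(\frac{\mathsf p}{n}\Bigr)^{1/4}.$$
The Wilks remainder and the squared norm of the Fisher remainder are at most of order $\sqrt{\mathsf p}\,\diamondsuit$ (Theorem 2.3). Each linear functional of the Fisher remainder is at most of order $\diamondsuit$ (Theorem 2.5).

The first term of $\diamondsuit$ is the SLS remainder, and it dominates when $\mathsf p^3\ge n$. In that range, dropping linearity and smoothness costs only a constant factor in the Wilks expansion and in the expansion of functionals. Section 3.2 shows that both terms are needed.

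The results do not contain all of Spokoiny (2024). We need i.i.d. data, our effective dimension can exceed his in penalized problems, and we do not treat fourth-order bias correction.

### 1.3 Tools

**Change of variables.** Add a Gaussian linear term to the objective. Including one more convex loss acts on this term by a map with Jacobian determinant at least one. The Jacobian calculation comes from the privacy analysis of objective perturbation (Chaudhuri et al., 2011; Kifer et al., 2012), which also needs an upper bound and hence smoothness. We use only the lower bound, and it holds for all convex losses (Lemma A.3).

**Near-minimizers.** A recursion in the sample size then shows that $L$ grows quadratically around its own random minimizer, down to the standardized scale $\mathsf p/\sqrt n$ (Proposition A.4). This replaces a bound on the empirical Hessian, which need not exist.

**Optimal values.** Proposition B.1 compares the minima of two convex problems with nearly equal expectations. It combines Lindeberg's replacement method, a leave-one-out argument (cf. El Karoui et al., 2013) and a Stein-type inequality in the spirit of Chatterjee (2007). Comparing a loss with its linearization gives (1.1). Comparing it with its own translate gives the expansion of functionals.

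Section 2 states the results and Section 3 gives examples. The tools are developed in Appendices A and B, and applied in Appendix C.

## 2 Properties of the pMLE for convex losses

### 2.1 Conditions

Assume that $\mathbb F$ exists and is positive definite, and use the coordinates $u=n^{-1/2}\mathbb F^{1/2}(\upsilon-\upsilon^*)$. Define
$$\ell(u)=\rho(\upsilon,Y)-\rho(\upsilon^*,Y)-\langle\nabla\mathbb E\rho(\upsilon^*,Y),\upsilon-\upsilon^*\rangle,\qquad f=\mathbb E\ell .$$
A subscript $i$ means that $Y=Y_i$. With $M=\mathbb F^{-1/2}G^2\mathbb F^{-1/2}$, we have $f(0)=0$, $\nabla f(0)=0$ and $H:=\nabla^2f(0)=I-M$. Moreover,
$$L(\upsilon)-L(\upsilon^*)=\sum_{i=1}^n\ell_i(u)+\frac n2\langle u,Mu\rangle+\Phi_0(u). \tag{2.1}$$
The function $\Phi_0$ is deterministic, closed and convex. Optimality of $\upsilon^*$ gives $\Phi_0\ge\Phi_0(0)=0$, and $\Phi_0\equiv0$ if $\operatorname{pen}=0$.

If $f$ is differentiable at a fixed point $u$, then so is $\ell$, almost surely. Indeed, the jumps of its partial derivatives are nonnegative and have mean zero. Write
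$$g(u)=\nabla\ell(u),\qquad B(u,w)=\ell(w)-\ell(u)-\langle g(u),w-u\rangle\ge0 .$$
Then $\xi=-n^{-1/2}\sum_ig_i(0)$.

Fix $K\ge2$ and a symmetric matrix $D$ with $0\prec D\preceq I$ and $H\preceq D^2$. The conditions below are required for all $\|u\|,\|u'\|,\|w\|\le1/K$ and all $\|Dv\|\le1/K$.

- **$(\mathcal C)$** *The loss $\rho(\cdot,Y)$ is finite and convex on $\mathbb R^p$, and $\rho(\upsilon,Y)$ is integrable for each $\upsilon$.*
- **$(\mathcal T)$** *$f$ is twice differentiable at $u$, and $\|\nabla^2f(u)-H\|\le K\|u\|$.*
- **$(g)$** $\ \mathbb E\exp|\langle v,g(u)\rangle|\le K$.
- **$(B)$** $\ \mathbb E\bigl[B(u,w)\exp|\langle v,g(u')\rangle|\bigr]\le K(\|u-w\|^2+n^{-2})$.

No supremum occurs inside an expectation. Condition $(B)$ says that the mean curvature stays bounded under a small exponential weighting.

Throughout, $C$ denotes a constant bounded by a fixed power of $K$. It may change from line to line. Up to logarithms, $(B)$ follows from the other conditions.

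**Lemma 2.1.** *Under $(\mathcal C)$, $(\mathcal T)$ and $(g)$, all four conditions hold with $K$ replaced by $C\log n$, for $n\ge 2$.*

*Proof.* Let $m=2+2\log n$, $\|Dv\|\le1/(mK)$ and $\Gamma=|\langle v,g(u')\rangle|$. Then $\mathbb Ee^{m\Gamma}\le K$, so $\mathbb E[e^{2\Gamma};\Gamma>1]\le Kn^{-2}$. With $\Delta=w-u$, we have $\mathbb EB\le\|\Delta\|^2$ and $B\le|\langle g(u),\Delta\rangle|+|\langle g(w),\Delta\rangle|$. The Cauchy–Schwarz inequality gives $\mathbb EBe^\Gamma\le e\|\Delta\|^2+C\|\Delta\|/n$. ∎

For $x\ge1$, define
$$\mathsf p=\operatorname{tr}D,\qquad \mathsf q=\mathsf p+x+\log n,\qquad \diamondsuit(x)=\frac{\mathsf q}{\sqrt n}+\sqrt x\Bigl(\frac{\mathsf q}n\Bigr)^{1/4}.$$
If $G=0$, then $D=I$ and $\mathsf p=p$. In general, the effective dimension of Spokoiny (2024) corresponds to $\operatorname{tr}D^2\le\mathsf p$. For a roughness penalty under which $D^2$ has eigenvalues $\{1+(j/m)^{2s}\}^{-1}$, with $s>1$ and $1\le m\le p$, both traces are of order $m$. The nominal dimension $p$ enters none of our bounds.

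### 2.2 Reduction to an SLS model. Fisher and Wilks expansions

The SLS linearization of $L$ is
$$\bar L(\upsilon)=\mathbb EL(\upsilon)+\zeta(\upsilon^*)+\langle\nabla\zeta(\upsilon^*),\upsilon-\upsilon^*\rangle .$$

**Theorem 2.2.** *Assume $(\mathcal C)$, $(\mathcal T)$, $(g)$, $(B)$ and $\mathsf q\le n/C$. With probability at least $1-8e^{-x}$, both $L$ and $\bar L$ attain their minima, and all their respective minimizers $\tilde\upsilon,\bar\upsilon$ satisfy*
$$|L(\tilde\upsilon)-\bar L(\bar\upsilon)|+\|\mathbb F^{1/2}(\tilde\upsilon-\bar\upsilon)\|^2\le C\sqrt{\mathsf q}\,\diamondsuit(x).$$

The constant does not depend on $\operatorname{pen}$. For the rest of this section, let $\operatorname{pen}=0$, while $G$ remains arbitrary.

**Theorem 2.3.** *Under the same conditions, with probability at least $1-8e^{-x}$,*
$$\bigl|2L(\upsilon^*)-2L(\tilde\upsilon)-\|\xi\|^2\bigr|+\bigl\|\mathbb F^{1/2}(\tilde\upsilon-\upsilon^*)-\xi\bigr\|^2\le C\sqrt{\mathsf q}\,\diamondsuit(x).$$

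Both theorems are proved in Appendix C.

### 2.3 Linear perturbations and low-dimensional targets

The Fisher remainder in Theorem 2.3 tends to zero only if $\mathsf p^3\ll n$. To do better in a fixed direction, we study how the optimal value responds to a linear perturbation.

**Theorem 2.4.** *Under the same conditions, fix $a\in\mathbb R^p$ with $\mathsf q/\sqrt n\le\|a\|\le\sqrt{\mathsf q}$. With probability at least $1-4e^{-x}$, the minima below are attained and*
$$\Bigl|\min_\upsilon\bigl\{L(\upsilon)-\langle a,\mathbb F^{1/2}(\upsilon-\upsilon^*)\rangle\bigr\}-\min_\upsilon L(\upsilon)+\langle a,\xi\rangle+\tfrac12\|a\|^2\Bigr|\le C\|a\|\,\diamondsuit(x).$$

The proof is in Appendix C.

**Theorem 2.5.** *Assume $(\mathcal C)$, $(\mathcal T)$, $(g)$ and $(B)$. Let $Q$ be a fixed linear map of rank $k$, with $\mathsf q+2k\le n/C$. With probability at least $1-4e^{-x}$, every minimizer $\tilde\upsilon$ satisfies*
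$$\bigl\|Q\{\mathbb F^{1/2}(\tilde\upsilon-\upsilon^*)-\xi\}\bigr\|\le C\|Q\|\,\diamondsuit(x+2k).$$

*Proof.* For a unit vector $b$, apply Theorem 2.4 with $a=\mathsf qb/\sqrt n$, and bound the first minimum by its value at $\tilde\upsilon$. This gives
$$\langle b,\mathbb F^{1/2}(\tilde\upsilon-\upsilon^*)-\xi\rangle\le\tfrac12\|a\|+C\diamondsuit(x)\le C\diamondsuit(x).$$
Use this with $x+2k$ in place of $x$, for all $b$ in a $\frac12$-net of the unit sphere of the row space of $Q$. Such a net exists with at most $5^k\le e^{2k}$ points. ∎

For $G=0$, $Q=I$ and $p\ge x+\log n$, this bounds the whole Fisher remainder by $Cp^{3/4}n^{-1/4}$.

### 2.4 Critical dimension

**Corollary 2.6.** *Consider a sequence of models that satisfy the four conditions with fixed $K$, and let $\mathsf p\ge1$.*

*(a) If $\mathsf p=o(n)$, the left side in Theorem 2.3 is $o_P(\mathsf p)$.*

*(b) If $\mathsf p^2=o(n)$, it is $o_P(\sqrt{\mathsf p})$. Moreover, for any deterministic orthogonal projectors $\Pi$ of fixed rank $k$,*
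$$\Pi\,\mathbb F^{1/2}(\tilde\upsilon-\upsilon^*)=\Pi\xi+o_P(1),$$
$$2\inf\{L(\upsilon):\Pi\,\mathbb F^{1/2}(\upsilon-\upsilon^*)=0\}-2L(\tilde\upsilon)=\|\Pi\xi\|^2+o_P(1).$$

*Without $(B)$, the same conclusions hold if $\mathsf p\log^cn=o(n)$ and $\mathsf p^2\log^cn=o(n)$, respectively, where $c$ is an absolute constant.*

*Proof.* Let $x\to\infty$ slowly. Only the likelihood ratio expansion needs an argument. By Lagrange duality, its left side equals $2\sup_{a\in\operatorname{range}\Pi}\{\Theta(a)-\langle a,\xi\rangle\}$, where
$$\Theta(a)=\inf_\upsilon\{L(\upsilon)-\langle a,\mathbb F^{1/2}(\upsilon-\upsilon^*)\rangle\}-L(\tilde\upsilon)+\langle a,\xi\rangle .$$
Identify the range of $\Pi$ with $\mathbb R^k$. By Theorem 2.4, $\Theta(a)\to-\|a\|^2/2$ in probability for each $a$. Since $\Theta$ is concave, the convergence is uniform on compact sets (Hjort and Pollard, 1993). Concavity and tightness of $\Pi\xi$ allow us to restrict the supremum to a large compact set, which gives the claim. The last assertion follows in the same way from Lemma 2.1. ∎

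The vector $\Pi\xi$ is a normalized i.i.d. sum with bounded exponential moments. Hence, if $\Pi\operatorname{Var}(\xi)\Pi-\Pi\to0$, part (b) gives the normal limit for the target and the $\chi^2_k$ limit for the likelihood ratio.

## 3 Examples

### 3.1 Convex functions of an affine residual

Let $\rho(\upsilon,Y)=\psi(X\upsilon-\varepsilon)$. Here $X$ is a random $m\times p$ matrix, $\varepsilon\in\mathbb R^m$ is integrable, and $\psi$ is any convex $1$-Lipschitz function. This covers quantile regression and multivariate median regression in any norm. It also covers two-stage linear programs with fixed complete recourse, whose first-stage costs and constraints enter through $\operatorname{pen}$.

**Proposition 3.1.** *Suppose that for some $\kappa$ and all unit vectors $v,a,b$:*

- $\mathbb E\exp(\|Xv\|/\kappa)\le2$;
- *given $X$, the vector $\varepsilon$ has a $C^2$ density $\pi$ with $\int|\partial_a\pi|\le\kappa$ and $\int|\partial_a\partial_b\pi|\le\kappa$;*
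- $\nabla^2\mathbb E\rho(\upsilon^*,Y)\succeq I/\kappa$.

*Then the four conditions hold with $D=H^{1/2}$ and with $K$ depending only on $\kappa$.*

*Proof.* Put $P=\sqrt n\,\mathbb F^{-1/2}$, so that $\|Pv\|^2\le\kappa\|Dv\|^2$. The bound $|\langle v,g(u)\rangle|\le\|XPv\|+\mathbb E\|XPv\|$ gives $(g)$. The second and third derivatives of $\psi*\pi$ in unit directions are bounded by $\kappa$. Therefore
$$\mathbb E[B(u,w)\mid X]\le\kappa\|XP(u-w)\|^2,\qquad|\langle(\nabla^2f(u)-H)w,w\rangle|\le\kappa\,\mathbb E\|XPu\|\|XPw\|^2 .$$
Hölder's inequality gives $(B)$ and $(\mathcal T)$. ∎

The proof of $(g)$ uses only that the loss is Lipschitz in $X\upsilon$. By Lemma 2.1, binary and multiclass hinge losses are therefore covered up to logarithms, under $(\mathcal T)$ and the same assumptions on $X$ and the Hessian.

### 3.2 Sharpness of the remainders

In both examples there is no penalty, $\upsilon^*=0$ and $p\to\infty$.

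**The term $p/\sqrt n$.** Let $Y\sim\mathcal N(0,I_p)$ and
$$\rho(\upsilon,Y)=\tfrac12\|\upsilon\|^2+\tfrac13\|\upsilon\|^3+\tfrac16\upsilon_1\|\upsilon\|^2-\langle Y,\upsilon\rangle .$$
The Hessian of the second term is at least $\|\upsilon\|I$, and that of the third has norm at most $\|\upsilon\|$. So $\rho$ is convex, and the conditions hold with an absolute $K$. The estimator solves
$$(1+\|\upsilon\|+\upsilon_1/3)\,\upsilon+\|\upsilon\|^2e_1/6=\xi/\sqrt n .$$
For $p=o(n)$, it follows that
$$\sqrt n\,\tilde\upsilon_1-\xi_1=-\{\tfrac16+o_P(1)\}\frac p{\sqrt n},\qquad 2L(0)-2L(\tilde\upsilon)-\|\xi\|^2=-\{\tfrac23+o_P(1)\}\frac{p^{3/2}}{\sqrt n}.$$
Also $\sqrt n\|\tilde\upsilon\|(1+\|\tilde\upsilon\|/2)\le\|\xi\|$, so the Fisher remainder has order $\sqrt p$ when $p\asymp n$. Both thresholds in Corollary 2.6 are therefore sharp.

**The term $(p/n)^{1/4}$.** Let $\upsilon=(t,w)\in\mathbb R\times\mathbb R^{p-1}$ and
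$$\rho=\tfrac12\|\upsilon\|^2-\langle Y,w\rangle+\bigl(|st+\langle X,w\rangle|-\varepsilon\bigr)_+ .$$
Here $X$ and $Y$ are standard normal, $s$ is a random sign, $\varepsilon$ is standard exponential, and all are independent. The function $z\mapsto\mathbb E(|z|-\varepsilon)_+$ has second derivative $e^{-|z|}$, so the conditions follow as in Proposition 3.1. Note that $\xi_1=0$. We show that if $p^3\log^4n=o(n)$, then $\sqrt n|\tilde t|\ge c(p/n)^{1/4}$ with probability at least $c>0$.

Let $w_0$ minimize $L(0,\cdot)$. Let $\gamma_i\in[-1,1]$ be subgradients of $(|\cdot|-\varepsilon_i)_+$ at $\langle X_i,w_0\rangle$ that certify its optimality. They can be chosen independently of the signs. Put $Z=\sum_is_i\gamma_i$. Then $(Z,0)\in\partial L(0,w_0)$, so
$$L(\tilde\upsilon)-L(0,w_0)\ge-|Z||\tilde t|.$$

We use the relative Vapnik–Chervonenkis inequality (see Boucheron et al., 2005). With probability tending to one, the empirical counts in a class of VC dimension $O(p)$ are all within a factor $2$ of their means, up to an additive $Cp\log n$.

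Theorem 2.3 gives $\|w_0\|\asymp\sqrt{p/n}$. Hence at least $c\sqrt{np}$ indices have $|\langle X_i,w_0\rangle|>\varepsilon_i$, and for these $|\gamma_i|=1$. By the Paley–Zygmund inequality, $|Z|\ge c(np)^{1/4}\gg p\log n$ with probability at least $c$.

At most $C(n|t|+p\log n)$ of the points $\langle X_i,w_0\rangle$ lie within $|t|$ of $\pm\varepsilon_i$. Thus
$$L(t,w_0)-L(0,w_0)\le tZ+C|t|(n|t|+p\log n).$$
For $t$ a small multiple of $-Z/n$, the right side is at most $-cZ^2/n$. Therefore $|\tilde t|\ge c|Z|/n$, as claimed.

## A Perturbed optimization without smoothness

### A.1 Regular losses

Put
$$r=\sqrt{\mathsf q/n},\qquad\delta=r^2\ge1/n,\qquad U=\{\|u\|\le r_0\},\qquad r_0=C_0r .$$
The constant $C_0\ge1$ is fixed in Appendix C. *The constants of Appendix A do not depend on $C_0$.* The assumption $\mathsf q\le n/C$ is imposed last. It ensures $16Kr_0\le1$, and makes $r$ smaller than the inverse of any constant that appears.

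A *form* is a random variable $\Gamma=b+\sum_j|\langle v_j,g(u_j)\rangle|$, where the sum is finite and $b\ge0$, $v_j$ and $\|u_j\|\le1/K$ are deterministic. Its *size* is $b+K\sum_j\|Dv_j\|$.

**Lemma A.1.** *For a form $\Gamma$ of size at most $1$, points $\|u\|,\|w\|\le2r_0$ and any $a\in\mathbb R^p$,*
$$\mathbb Ee^\Gamma\le C,\qquad\mathbb EB(u,w)e^\Gamma\le C(\|u-w\|+\delta)^2,$$
$$\mathbb E|\langle a,g(u)-g(w)\rangle|e^\Gamma\le C\|a\|(\|u-w\|+\delta).$$

*Proof.* Apply Jensen's inequality with the weights $K\|Dv_j\|$. The first two bounds then follow from $(g)$ and $(B)$. For the third, rescale so that $\|a\|=\|u-w\|+\delta$. The nonnegative convex function $B(w,\cdot)$ has gradient $g(u)-g(w)$ at $u$. Hence
$$|\langle a,g(u)-g(w)\rangle|\le B(w,u+a)+B(w,u-a).$$
Since $\|u\pm a\|\le1/K$, the argument for the second bound applies. ∎

In particular, a form of size $s$ has $L^4$ norm at most $Cs$. We call the following losses *regular*:
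$$\ell,\qquad\bar\ell(u)=f(u)+\langle g(0),u\rangle,\qquad\tfrac12(\ell+\bar\ell),$$
$$\ell^y(u)=\ell(u+y)-\langle g(0),y\rangle-\langle Hy,u+y/2\rangle,\qquad\|y\|\le r .$$
For a convex function $\lambda$, let $B_\lambda$ be its Bregman divergence and put
$$J_\lambda(u,w)=\lambda(u)+\lambda(w)-2\lambda\bigl(\tfrac{u+w}2\bigr).$$
Then $0\le J_\lambda\le B_\lambda$. Every regular loss $\lambda$ has the following properties for $u,w\in U$ and $\Delta=u-w$:

- **(R1)** $|\langle v,\nabla\lambda(u)\rangle|$ is bounded by a form of size $C\|Dv\|$. By convexity, $|\lambda(u)-\lambda(w)|$ is then bounded by a form of size $C\|\Delta\|$.
- **(R2)** $\mathbb EB_\lambda(u,w)e^\Gamma\le C(\|\Delta\|+\delta)^2$ for forms $\Gamma$ of size at most $1$.
- **(R3)** $\mathbb EJ_\lambda(u,w)+\frac14\langle\Delta,M\Delta\rangle\ge\frac18\|\Delta\|^2$.

For (R1), use $|\langle v,\nabla f(u)\rangle|\le\mathbb E|\langle v,g(u)\rangle|$ and $|\langle v,Hy\rangle|\le\|Dv\|$. Property (R2) follows from Lemma A.1. Property (R3) holds because $\nabla^2\mathbb E\lambda\succeq H-I/2$ on $U$, and $H+M=I$.

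The next lemma uses a standard Gaussian averaging argument; compare the deviation bounds in Spokoiny (2024).

**Lemma A.2.** *If a random vector $\gamma$ satisfies $\mathbb Ee^{\langle v,\gamma\rangle}\le b$ for $\|Dv\|\le s$, then $\mathbb Ee^{s\|\gamma\|/2}\le2be^{\mathsf p}$.*

*Proof.* Let $\omega\sim\mathcal N(0,s^2I/(8\mathsf p))$. The symmetric set $\{\|D\omega\|\le s/2\}$ has probability at least $1/2$. Shift $\omega$ by $s\gamma/(2\|\gamma\|)$ and apply Jensen's inequality on this set. This gives
$$\mathbb E_\omega\bigl[e^{\langle\omega,\gamma\rangle};\|D\omega\|\le s\bigr]\ge\tfrac12e^{s\|\gamma\|/2-\mathsf p}.$$
Now take the expectation over $\gamma$. ∎

Since $g(0)$ is centered, $\mathbb Ee^{\langle v,g(0)\rangle}\le e^{C\|Dv\|^2}$ for $\|Dv\|\le r$. Applying Lemma A.2 with $s=1/C$ and with $s=r$ gives
$$\mathbb P\bigl(\|\nabla\lambda(u)\|>CA\mathsf q\bigr)\le e^{-A\mathsf q},\qquad\mathbb P\Bigl(\Bigl\|\sum_{i\le N}g_i(0)\Bigr\|>CAnr\Bigr)\le e^{-A\mathsf q} \tag{A.1}$$
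for all $A\ge1$, $N\le n$, $u\in U$ and regular $\lambda$.

### A.2 A one-sided change of variables

Let $\Psi$ be a closed proper convex function with domain in $U$. Write $u_\Psi(z)$ for the minimizer of $\Psi-\langle z,\cdot\rangle$ of least norm. For almost every $z$ the minimizer is unique, because the conjugate of $\Psi$ is differentiable almost everywhere.

**Lemma A.3.** *Let $\lambda$ be finite and convex on $\mathbb R^p$, and differentiable at $u_\Psi(z)$ for almost every $z$. For all Borel functions $\Theta,\varphi\ge0$,*
$$\int\Theta(u_{\Psi+\lambda}(z))\,\varphi(z)\,dz\ \ge\ \int\Theta(u_\Psi(z))\,\varphi\bigl(z+\nabla\lambda(u_\Psi(z))\bigr)\,dz .$$

*Proof.* Put $\tau(z)=z+\nabla\lambda(u_\Psi(z))$. Then $u_\Psi(z)$ minimizes $\Psi+\lambda-\langle\tau(z),\cdot\rangle$. We claim that
$$\int\phi(\tau(z))\,dz\le\int\phi(z)\,dz\qquad\text{for all Borel }\phi\ge0. \tag{A.2}$$

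First let $\lambda$ be smooth and $\Psi$ strongly convex. Then $u_\Psi$ is the Lipschitz gradient of a convex function, and $\tau$ is Lipschitz. It is also injective: $\tau(z)$ determines $u_\Psi(z)$ by uniqueness of the minimizer, and hence determines $z$. Almost everywhere, the Jacobian of $\tau$ is $I$ plus a product of two positive semidefinite matrices. Its determinant is therefore at least one, and the area formula gives (A.2).

In general, add $\eta\|u\|^2/2$ to $\Psi$ and mollify $\lambda$ at scale $\eta$. As $\eta\to0$, the minimizers converge to $u_\Psi(z)$. When convex functions converge pointwise, their gradients converge along any sequence tending to a point where the limit is differentiable (Rockafellar, 1970, Theorem 24.5). So the maps converge to $\tau$ almost everywhere. Fatou's lemma gives (A.2) for continuous $\phi$ of compact support, and regularity of Radon measures extends it to Borel $\phi$.

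By (A.2), preimages of null sets are null. Thus $u_{\Psi+\lambda}(\tau(z))=u_\Psi(z)$ almost everywhere. Now apply (A.2) to $\phi=\Theta(u_{\Psi+\lambda})\varphi$. ∎

We take $\varphi$ to be the density of $\mathcal N(0,\sigma^2D)$ and write
$$T_\gamma(z)=\frac{\varphi(z+\gamma)}{\varphi(z)}=\exp\Bigl\{-\frac{\langle D^{-1}z,\gamma\rangle}{\sigma^2}-\frac{\langle\gamma,D^{-1}\gamma\rangle}{2\sigma^2}\Bigr\}.$$

### A.3 The set of near-minimizers

**Proposition A.4.** *Let $\lambda$ be regular, let $N\ge n/4$, and let $\Phi$ be a deterministic closed convex function that is finite at $0$. On $U$, consider*
$$\Psi_N(u)=\sum_{i\le N}\lambda_i(u)+\frac n2\langle u,Mu\rangle+\Phi(u).$$
*Fix $A\ge1$ and $t\ge\delta$. With probability at least $1-e^{-A\mathsf q}$:*

*(i) the set $\{\Psi_N\le\min\Psi_N+nt^2\}$ has diameter at most $Ct$;*

*(ii) the set of all minimizers of all the functions $\Psi_N-\langle z,\cdot\rangle$ with $\|z\|\le nt$ has diameter at most $Ct$.*

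*Here $C$ also depends on $A$, which is an absolute constant in every application.*

*Proof.* Extend the sample to an infinite i.i.d. sequence. Let $z,z'\sim\mathcal N(0,\sigma^2D)$ be independent of each other and of the data, where
$$\sigma=C_1nt/\sqrt{\mathsf q}\ge C_1\sqrt{\mathsf q}.$$
By Gaussian concentration, there is $c_A\ge1$ such that $R=c_A\sigma\sqrt{\mathsf q}$ satisfies
$$\epsilon:=\mathbb E\bigl[\|z\|/R;\ \|z\|>R\bigr]\le e^{-(A+1)\mathsf q}/100 .$$
Put $s=700R/n$, so that $\delta\le s\le Ct$. Define
$$\Delta_N=u_{\Psi_N}(z)-u_{\Psi_N}(z'),\qquad\pi_N=\mathbb P(\|\Delta_N\|>s).$$
Split $\pi_N=\pi_N^++\pi_N^-$, where $\pi_N^+$ is the part on which $\langle\Delta_N,M\Delta_N\rangle\ge\|\Delta_N\|^2/4$.

*Step 1: a recursion in $N$.* Compare each of the two minimizers with their midpoint. This gives
$$\sum_{i\le N}J_{\lambda_i}+\frac n4\langle\Delta_N,M\Delta_N\rangle\le\frac12\langle z-z',\Delta_N\rangle,$$
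where $J_{\lambda_i}\ge0$ is evaluated at the two minimizers. Divide by $\|\Delta_N\|$ and integrate over $\{\|\Delta_N\|>s\}$. By exchangeability,
$$N\,\mathbb E\Bigl[\frac{J_{\lambda_N}}{\|\Delta_N\|};\ \|\Delta_N\|>s\Bigr]+\frac{ns}{16}\,\pi_N^+\le R(\pi_N+\epsilon). \tag{A.3}$$

Put $u=u_{\Psi_{N-1}}(z)$ and $u'=u_{\Psi_{N-1}}(z')$. These points are independent of $\lambda=\lambda_N$, so $\lambda$ is almost surely differentiable there. Apply Lemma A.3 in $z$ and in $z'$. The expectation in (A.3) is then at least
$$\mathbb E\Bigl[\frac{J_\lambda(u,u')\,TT'}{\|u-u'\|};\ \|u-u'\|>s\Bigr],\qquad T=T_{\nabla\lambda(u)}(z),\quad T'=T_{\nabla\lambda(u')}(z').$$

Let $\mathbb E_N$ denote expectation over $Y_N$ alone. Suppose that $\Delta=u-u'$ lies in the event defining $\pi^-_{N-1}$, and that $\|z\|,\|z'\|\le R$. By (R3), $\mathbb E_NJ_\lambda\ge\|\Delta\|^2/16$. By (R1) and (R2),
$$\mathbb E_NJ_\lambda|\langle v,\nabla\lambda(u)\rangle|^j\le C\|\Delta\|^2\|Dv\|^j,\qquad j=1,2,$$
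and the same holds at $u'$. Take $v=D^{-1}z$ for $j=1$, and sum over the columns $v$ of $D^{-1/2}$ for $j=2$. This gives
$$\mathbb E_NJ_\lambda\,|\log(TT')|\le C\|\Delta\|^2\,\frac{R+\mathsf p}{\sigma^2}\le\frac{\|\Delta\|^2}{16}$$
once $C_1$ is large. Jensen's inequality for the measure weighted by $J_\lambda$ now yields $\mathbb E_NJ_\lambda TT'\ge\|\Delta\|^2/(16e)$.

The first term in (A.3) is thus at least $Ns(\pi_{N-1}^--2\epsilon)/(16e)$. By the choice of $s$,
$$\pi_N^+\le\tfrac14(\pi_N+\epsilon),\qquad\pi_N^-\le\tfrac14(\pi_{N+1}+\epsilon)+2\epsilon\qquad\text{for all }N\ge n/4 .$$
Add these bounds and take the supremum over $N$. We obtain $\pi_N\le5\epsilon$.

*Step 2: removing the perturbation.* Write $u(z)=u_{\Psi_N}(z)$. By Markov's inequality and Fubini's theorem, outside a set of samples of probability $e^{-A\mathsf q}$ there is a point $u^\circ$ with
$$\mathbb P_z(\|u(z)-u^\circ\|>s)\le e^{-\mathsf q}/20 .$$
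Fix such a sample. Let $\Psi_N(w)\le\min\Psi_N+nt^2$ and $b=w-u^\circ\ne0$. Put
$$\eta=\sigma\sqrt{\mathsf q}\,Db/\|D^{1/2}b\| .$$
Then $\|\eta\|\le R$ and $\langle\eta,D^{-1}\eta\rangle=\sigma^2\mathsf q$. The Cauchy–Schwarz inequality for the shifted Gaussian measure gives
$$\mathbb P_z(\|u(z+\eta)-u^\circ\|>s)\le20^{-1/2}<1/4 .$$

Hence some $z$ satisfies $\|z\|\le R$, $\langle z,b\rangle\ge0$ and $\|v-u^\circ\|\le s$, where $v=u(z+\eta)$. Since $z+\eta\in\partial\Psi_N(v)$,
$$nt^2\ge\langle z+\eta,w-v\rangle+\frac n2\|M^{1/2}(w-v)\|^2\ge nt\|D^{1/2}b\|+\frac n4\|M^{1/2}b\|^2-2Rs-\frac n2s^2 .$$
So $\|D^{1/2}b\|+\|M^{1/2}b\|\le Ct$. As $I=H+M\preceq D+M$, this proves (i).

*Step 3: tilts.* Let $C'\ge1$ be the constant in (i), and apply (i) with $t'=2C't$. Let $a$ minimize $\Psi_N$, and let $\|w-a\|\ge2C't'$. By convexity,
$$\Psi_N(w)-\Psi_N(a)>\frac{nt'}{2C'}\|w-a\|=nt\|w-a\| .$$
So $w$ minimizes none of the functions in (ii). On this event both assertions hold with a larger constant. ∎

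## B A deviation bound for the difference of two optimal values

Let $\lambda^0,\lambda^1$ be regular losses, $h=\lambda^1-\lambda^0$ and $t\in[\delta,r]$. On $U$, put
$$\Psi^j_N(u)=\sum_{i\le N}\lambda^j_i(u)+\frac n2\langle u,Mu\rangle+\Phi_0(u).$$
Fix $N\in\{n-1,n\}$ and $A\in\{1,50\}$. Assume the following for all $u,w\in U$ and all forms $\Gamma$ of size at most $1$.

- **(H1)** $|\mathbb Eh(u)|\le Ct\delta$.
- **(H2)** $|h(u)|$ is bounded by a form of size $Ct$, and $\mathbb E|h(u)|e^\Gamma\le Ctr$.
- **(H3)** $\mathbb E|h(u)-h(w)|e^\Gamma\le C(t+\|u-w\|)\|u-w\|$.
- **(H4)** With probability at least $1-e^{-40A\mathsf q}$, all minimizers of $\Psi^0_{N-1}$ and $\Psi^1_{N-1}$ are within $Ct$ of each other.

**Proposition B.1.** *Under (H1)–(H4), for $1\le s\le A\mathsf q$,*
$$\mathbb P\Bigl(|\min\Psi^1_N-\min\Psi^0_N|>Ct\bigl(\mathsf q+\sqrt{nrs}\bigr)\Bigr)\le3e^{-s}.$$

*Proof.* *Step 1: smoothing the optimal value.* Put $\epsilon=e^{-10A\mathsf q}$ and $\mu=\mathcal N(0,\sigma^2D)$, with $\sigma=C_1\sqrt{\mathsf q}$. Take $R=c\sigma\sqrt{\mathsf q}$, where the absolute constant $c\ge1$ ensures $\mu(\|z\|>R/2)\le\epsilon^4$.

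By (A.1) and (R1), we can choose $C_1$ so that the following hold for $\gamma=\nabla\lambda(a)$, for every regular $\lambda$ and every $a\in U$:

- $\mathbb P(\|\gamma\|>R/2)\le\epsilon^4$;
- for $\|z\|\le R$, we have $T_\gamma(z)\le e^\Gamma$ with a form $\Gamma$ of size at most $1/4$.

Note that $n\delta\le R\le Cn\delta$. Define
$$m(\Psi;z)=\min(\Psi-\langle z,\cdot\rangle),\qquad\bar m(\Psi)=\int m(\Psi;z)\,d\mu,\qquad X=\bar m(\Psi^1_N)-\bar m(\Psi^0_N).$$
Since $\mu$ is centered,
$$0\le\min\Psi-\bar m(\Psi)\le\int\langle z,u_\Psi(z)-u_\Psi(0)\rangle\,d\mu .$$
By Proposition A.4(ii), the right side is at most $C\mathsf q\delta\le Ct\mathsf q$ for both objectives, with probability at least $1-2\epsilon^4$. By symmetry, it remains to prove
$$\mathbb P\bigl(X>Ct(\mathsf q+\sqrt{nrs})\bigr)\le e^{-s}. \tag{B.1}$$

*Step 2: replacing one observation.* Fix $k\le N$ and omit $Y_k$. Let $\Psi_0$ and $\Psi_1$ be the resulting objectives with all losses of type $\lambda^0$ and $\lambda^1$, respectively. Let $\Psi_*$ use $\lambda^1_i$ for $i<k$ and $\lambda^0_i$ for $i>k$. Put
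$$X_k=\bar m(\Psi_1)-\bar m(\Psi_0),\qquad\Xi_k=\bar m(\Psi_*+\lambda^1_k)-\bar m(\Psi_*+\lambda^0_k).$$
Then $X=\sum_k\Xi_k$, and $X_k$ is independent of $Y_k$.

For $j\in\{0,1,*\}$, write $u_j=u_{\Psi_j}$ and $a_j=u_j(0)$. Let $\Omega_k$ be the event that
$$\|a_0-a_1\|\le Ct,\qquad\|u_j(z)-a_j\|\le C\delta\quad\text{for all }\|z\|\le R\text{ and all }j .$$
It is independent of $Y_k$. By (H4) and Proposition A.4(ii), its probability is at least $1-4\epsilon^4$. To apply that proposition to $\Psi_*$, condition on the smaller group of losses and include it in $\Phi$.

From now on, all losses refer to $Y_k$, and $\mathbb E_k$ is the expectation over $Y_k$. Take any $\Psi$ and $\lambda$, and put $u=u_\Psi$, $a=u(0)$ and $\gamma=\nabla\lambda(a)$. Since $\lambda$ lies above its tangent at $a$,
$$\langle\gamma,u(z-\gamma)-a\rangle\le m(\Psi+\lambda;z)-m(\Psi;z)-\lambda(a)\le\lambda(u(z))-\lambda(a). \tag{B.2}$$
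Now take $\gamma=\nabla\lambda^0(a)$, and use $u(z-\gamma)$ as a trial point for $\Psi+\lambda^1$. The same tangent bound gives
$$m(\Psi+\lambda^1;z)-m(\Psi+\lambda^0;z)\le h(u(z-\gamma))+B_{\lambda^0}(a,u(z-\gamma)). \tag{B.3}$$

Put $\gamma_j=\nabla\lambda^j(a_j)$ for $j=0,1$, and $\gamma_*=\nabla\lambda^0(a_*)$. We use (B.2) and (B.3) where $\Omega_k$ holds and $\|z\|,\|\gamma_j\|\le R/2$ for all $j$. The exceptional set has joint probability at most $8\epsilon^4$. On it, we bound the modulus of the middle term of (B.2) by $|\lambda(u(z))-\lambda(a)|+2r_0\|\gamma\|$. This has $L^4$ norm at most $C\mathsf q$, as does $h(a_*)$.

Integrate in $z$, substituting $z$ for $z-\gamma_j$ where it occurs. We obtain
$$\Xi_k\le(h(a_*)+V)\mathbf 1_{\Omega_k}+\eta_1,\qquad|X-X_k|\le W+\eta_2\quad\text{on }\Omega_k. \tag{B.4}$$
Here $\eta_1,\eta_2\ge0$ have $L^2$ norms at most $C\mathsf q\epsilon\le n\epsilon$, and
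$$V=\int_{\|z\|\le R}\bigl\{|h(u_*(z))-h(a_*)|+B_{\lambda^0}(a_*,u_*(z))\bigr\}T_{\gamma_*}(z)\,d\mu,$$
$$\begin{aligned}W={}&|h(a_0)|+|\lambda^1(a_1)-\lambda^1(a_0)|\\&+\sum_{j=0,1}\int_{\|z\|\le R}\bigl\{|\lambda^j(u_j(z))-\lambda^j(a_j)|+|\langle\gamma_j,u_j(z)-a_j\rangle|\,T_{\gamma_j}(z)\bigr\}\,d\mu .\end{aligned}$$
After the substitution, every point at which a loss is evaluated is independent of $Y_k$.

*Step 3: conditional moments.* Work on $\Omega_k$, conditionally on the other observations. Each of the six terms of $W$ is bounded by a form of size $Ct$, or by an average of such forms under one of the probability measures $\mu$ and $T_{\gamma_j}\mu$.

Let $\theta=1/(C_2t)$ with $C_2$ large. By Jensen's inequality and the bound on $T_\gamma$, the variable $e^{\theta W}-1$ is at most an average of variables $e^\Gamma$, where each $\Gamma$ is a form of size at most $1/2$. The averaging measure does not depend on $Y_k$. Fubini's theorem, Lemma A.1, (H2), (H3) and (R2) now give
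$$\mathbb E_ke^{\theta W}\le C,\qquad\mathbb E_k|h(a_*)|e^{\theta W}\le Ctr,\qquad\mathbb E_kVe^{\theta W}\le Ct\delta . \tag{B.5}$$
In the last bound, the factor $T_{\gamma_*}$ adds $1/4$ to the size. Jensen's inequality also gives $\mathbb E_k(h(a_*)+V)^2\le C$.

*Step 4: a Stein-type inequality.* For $0<\kappa\le\theta$ and $b\in\mathbb R$, let
$$\chi(v)=\exp\min\{\kappa(v-b),s\}.$$
The function $\log\chi$ is $\kappa$-Lipschitz, and $\chi$ is $\kappa e^s$-Lipschitz. Also $\kappa\le n$.

Let $X'$ be the point of $[X_k-W,X_k+W]$ nearest to $X$. On $\Omega_k$, we have $|X-X'|\le\eta_2$ and
$$|\chi(X')-\chi(X_k)|\le\frac\kappa\theta\,\chi(X_k)e^{\theta W},\qquad e^{-\theta W}\le\frac{\chi(X')}{\chi(X_k)}\le e^{\theta W}.$$
By (H1) and (B.5), it follows that on $\Omega_k$
$$\mathbb E_k(h(a_*)+V)\chi(X')\le C(t\delta+\kappa rt^2)\,\chi(X_k)\le C(t\delta+\kappa rt^2)\,\mathbb E_k\chi(X').$$
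The last step uses $\mathbb E_ke^{-\theta W}\ge1/\mathbb E_ke^{\theta W}$.

Replace $X'$ by $X$, use (B.4), and sum over $k$. With $C_3$ independent of $b$ and $\kappa$,
$$\mathbb EX\chi(X)\le C_3n(t\delta+\kappa rt^2)\,\mathbb E\chi(X)+Cn^3e^s\epsilon .$$
Choose $b=C_3n(t\delta+\kappa rt^2)$. Since $n\le e^{\mathsf q}$ and $s\le A\mathsf q$,
$$\kappa\,\mathbb E(X-b)\chi(X)\le Cn^4e^s\epsilon\le Cn^{-5}\le1/2 .$$
The function $\kappa(v-b)\chi(v)$ is at least $-1/e$ everywhere, and at least $se^s$ for $v\ge b+s/\kappa$. Hence $\mathbb P(X\ge b+s/\kappa)\le e^{-s}$.

Finally, take $\kappa=\min\{\theta,\ t^{-1}\sqrt{s/(nr)}\}$. Since $n\delta=\mathsf q$ and $s\le50\mathsf q$, we get $b+s/\kappa\le Ct(\mathsf q+\sqrt{nrs})$. This proves (B.1). ∎

## C Proofs of the main results

For $N\in\{n-1,n\}$, let $\Psi_N$ be the right side of (2.1) with the sum taken over $i\le N$. Let $\bar\Psi_N$ be the same function with $\bar\ell$ in place of $\ell$. Minima are over $U$ unless they are called global. Put $S_N=\sum_{i\le N}g_i(0)$.

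### C.1 Proof of Theorem 2.2

*Comparison.* Let $h=\ell-\bar\ell=B(0,\cdot)-f$. Then $\mathbb Eh=0$. With $\Delta=w-u$, convexity gives
$$\langle g(u)-g(0),\Delta\rangle\le B(0,w)-B(0,u)\le\langle g(w)-g(0),\Delta\rangle .$$
Together with $h(0)=0$ and Lemma A.1, this proves (H1)–(H3) with $t=r$. Condition (H4) holds because $U$ has diameter $2C_0r$.

Apply Proposition B.1 with $A=50$ to the pairs $(\bar\ell,\ell)$ and $(\bar\ell,\frac12(\ell+\bar\ell))$. Put $\mathcal E_s=Cr(\mathsf q+\sqrt{nrs})$. With probability at least $1-6e^{-s}$,
$$|\min\Psi_N-\min\bar\Psi_N|\le\mathcal E_s,\qquad\bigl|\min\tfrac12(\Psi_N+\bar\Psi_N)-\min\bar\Psi_N\bigr|\le\mathcal E_s . \tag{C.1}$$
Thus, at a minimizer of $\Psi_N+\bar\Psi_N$, each of the two functions exceeds its own minimum by at most $3\mathcal E_s$.

The function $\bar\Psi_N$ is $(n/2)$-strongly convex on $U$. For $\Psi_N$, use Proposition A.4(i) with $t^2=3\mathcal E_s/n\ge\delta^2$. Outside a further event of probability $e^{-50\mathsf q}$, all minimizers $\tilde u$ of $\Psi_N$ and $\bar u$ of $\bar\Psi_N$ therefore satisfy
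$$n\|\tilde u-\bar u\|^2\le C\mathcal E_s . \tag{C.2}$$

*Localization.* On $U$, we have $\bar\Psi_N(u)\ge n\|u\|^2/4-\|S_N\|\|u\|$, while $\bar\Psi_N(0)=0$. By (A.1), with probability at least $1-e^{-50\mathsf q}$,
$$\|\bar u\|\le4\|S_N\|/n\le Cr,$$
where $C$ does not depend on $C_0$. With $s=50\mathsf q$, (C.2) gives $\|\tilde u-\bar u\|\le Cr^{5/4}\le r$.

Now apply Proposition A.4(ii) with $t=r$. There is a constant $C_4$, *not depending on $C_0$*, such that with probability at least $1-9e^{-50\mathsf q}$,
$$S_N/n,\ \ \bar u,\ \text{ and all minimizers of }\Psi_N-\langle z,\cdot\rangle\text{ with }\|z\|\le nr\ \text{ have norm at most }C_4r. \tag{C.3}$$
Fix $C_0=C_4+2$. These minimizers are then interior to $U$. By convexity, they are exactly the global minimizers.

Finally, take $N=n$ and $s=x$ in (C.1) and (C.2). Since $\mathcal E_x=C\sqrt{\mathsf q}\,\diamondsuit(x)$, the theorem follows. ∎

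### C.2 Proof of Theorem 2.3

Here $\Phi_0=0$. By $(\mathcal T)$, uniformly on $U$,
$$\bigl|2\bar\Psi_n(u)-\|\sqrt n\,u-\xi\|^2+\|\xi\|^2\bigr|\le Cnr^3\le C\sqrt{\mathsf q}\,\diamondsuit(x).$$
On the event (C.3), $\xi/\sqrt n=-S_n/n$ lies in $U$. Hence $|2\min\bar\Psi_n+\|\xi\|^2|$ and $\|\sqrt n\,\bar u-\xi\|^2$ obey the same bound. Combine this with (C.1) and (C.2). ∎

### C.3 Proof of Theorem 2.4

Put $y=a/\sqrt n$ and $t=\|y\|\in[\delta,r]$. We apply Proposition B.1 with $\lambda^0=\ell$, $\lambda^1=\ell^y$, $N=n$ and $A=1$. Here
$$h(u)=\ell(u+y)-\ell(u)-\langle g(0),y\rangle-\langle Hy,u+y/2\rangle .$$

*(H1).* By $(\mathcal T)$,
$$|\mathbb Eh(u)|=\Bigl|\int_0^1\langle\nabla f(u+\tau y)-H(u+\tau y),y\rangle\,d\tau\Bigr|\le Ctr^2 .$$

*(H2) and (H3).* With $\Delta=w-u$, convexity gives
$$|h(u)|\le|\langle g(u)-g(0),y\rangle|+|\langle g(u+y)-g(0),y\rangle|+Ctr,$$
$$|h(w)-h(u)|\le|\langle g(u+y)-g(w),\Delta\rangle|+|\langle g(w+y)-g(u),\Delta\rangle|+t\|\Delta\| .$$
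Both conditions follow from Lemma A.1.

*(H4).* For $N\in\{n-1,n\}$ and $w=u+y$,
$$\Psi^1_N(u)=\Psi_N(w)-\langle z_N,w\rangle-\langle S_N,y\rangle+\tfrac12\langle z_N,y\rangle,\qquad z_N=(NH+nM)y. \tag{C.4}$$
Note that $\|z_N\|\le nt$. On the event (C.3), the global minimizers of $\Psi_N-\langle z_N,\cdot\rangle$ lie in both $U$ and $U+y$. The minimizers of $\Psi^1_N$ over $U$ are therefore these points shifted by $-y$. Proposition A.4(ii) for $n-1$ observations now gives (H4), with failure probability at most $10e^{-50\mathsf q}\le e^{-40\mathsf q}$.

For $N=n$, we have $z_n=ny$, so
$$\langle z_n,w\rangle=\langle a,\sqrt n\,w\rangle,\qquad-\langle S_n,y\rangle=\langle a,\xi\rangle,\qquad\langle z_n,y\rangle=\|a\|^2 .$$
By (2.1) and (C.4), the expression inside the absolute value in Theorem 2.4 equals $\min\Psi^1_n-\min\Psi_n$ on the event (C.3). Proposition B.1 with $s=x$ bounds its modulus by
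$$Ct(\mathsf q+\sqrt{nrx})=C\|a\|\,\diamondsuit(x).$$
The total failure probability is at most $3e^{-x}+9e^{-50\mathsf q}\le4e^{-x}$. ∎
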